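\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bM}{\bar M}
\newcommand{\ul}{\underline}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mixed Hessian equations]{The Dirichlet Problem for Mixed Hessian Equations with Several Background Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hessian and Hessian quotient equations in which the powers of one background metric are replaced by products of different metrics. Assuming only that a subsolution exists, we bound the second derivatives on an arbitrary smooth boundary, for arbitrary Hermitian metrics. When the metrics have a transitive family of common symmetries, the Dirichlet problem is smoothly solvable if and only if it has a subsolution. This settles the problem for mixed discriminants with constant coefficients in all smooth bounded domains of $\mathbb C^n$ and $\mathbb R^n$. We also solve the mixed Hessian equation proposed by Xiao on compact homogeneous manifolds with invariant metrics.

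{\em Mathematics Subject Classification (2020):} 35J60, 35B45, 32W50.

{\em Keywords:} mixed discriminants; hyperbolic polynomials; Dirichlet problem; subsolutions; boundary estimates.
\end{abstract}

\maketitle

\section{Introduction}

For concave symmetric functions of the eigenvalues of the Hessian, a subsolution is enough to solve the Dirichlet problem, whatever the shape of the boundary. In this paper we establish the same principle for a family of operators which are built from several metrics and in general have no unitary or orthogonal invariance.

Let $M$ be a connected, relatively compact open set with smooth boundary in a complex manifold of dimension $n\ge2$. Let $\omega_1,\dots,\omega_n$ be Hermitian metrics and $\chi$ a real $(1,1)$-form, all smooth near $\bM$. Write $\omega=\omega_1$ and $dd^c=\sqrt{-1}\partial\bar\partial$. For a real $(1,1)$-form $A$ put
\begin{equation}\label{P}
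P_j(A)=\frac{n!}{j!}\,\frac{A^j\wedge\omega_1\wedge\dots\wedge\omega_{n-j}}{\omega^n},\qquad 0\le j\le n,
\end{equation}
and let $\Gamma_k=\{A: P_1(A)>0,\dots,P_k(A)>0\}$. Given $0\le l<k\le n$ and a smooth function $\psi>0$ on $\bM$, we consider
\begin{equation}\label{eq}
P_k(\chi+dd^cu)=\psi\,P_l(\chi+dd^cu)\quad\mbox{in }M.
\end{equation}
The case $k=1$ is linear, so we take $k\ge2$. A function $u$ is {\em admissible} if $\chi+dd^cu\in\Gamma_k$ on $\bM$. A {\em subsolution} with boundary value $\varphi$ is an admissible $\ul u\in C^\infty(\bM)$ such that
\begin{equation}\label{sub}
P_k(\chi+dd^c\ul u)\ge\psi\,P_l(\chi+dd^c\ul u)\ \mbox{ in }\bM,\qquad \ul u=\varphi\ \mbox{ on }\partial M.
\end{equation}

If all the $\omega_j$ coincide, then $P_j$ is a multiple of the elementary symmetric function $\sigma_j$ of the eigenvalues, and the theory is well developed. It goes back to Caffarelli, Nirenberg and Spruck \cite{CNS}, with Kohn \cite{CKNS} in the complex case, and to Trudinger \cite{Tr} for quotients. Conditions on the boundary were replaced by the existence of a subsolution by Guan \cite{G98,G14}, by Collins and Picard \cite{CP} for complex Hessian equations, and by Yuan \cite{Yu} for general symmetric functions on Hermitian manifolds. For closed manifolds see \cite{HMW,DK,Sz}.

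Much less is known when the metrics differ. The equation with $l=0$ was proposed by Xiao \cite[Section 2.2]{Xi} in connection with the mixed Hodge index theorem; $\Gamma_k$ is its cone of ellipticity, and contains the forms which are positive in his sense. The theories of Krylov \cite{Kr} and of Harvey and Lawson \cite{HL} apply to hyperbolic polynomials, but place convexity conditions on the boundary. Fang and Ma \cite{FM} solved a class of equations with $k=n$ on closed K\"ahler manifolds, and Delloque \cite{De} treats ``almost spectral'' equations on closed Riemannian manifolds. To our knowledge, solvability of \eqref{eq} in domains of arbitrary shape has been open even for constant metrics on $\mathbb C^n$.

For the global estimates we use the following hypothesis:
\begin{equation}\label{H}
\parbox{0.82\textwidth}{near $\bM$ there are real holomorphic vector fields $X_1,\dots,X_N$ which span every tangent space and whose local flows preserve all the $\omega_j$.}
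\end{equation}
It holds for constant metrics on $\mathbb C^n$ and on tori, and for invariant metrics on any homogeneous complex manifold, such as a flag manifold. Nothing is required of $\chi$, $\psi$ or $\partial M$, and the metrics need not be close to each other.

In the next two theorems, $C$ depends only on $K$, $M$, $\chi$, the metrics, and the subsolution if there is one.

\begin{theorem}\label{thm-global}
Assume \eqref{H}. Let $u\in C^\infty(\bM)$ be an admissible solution of \eqref{eq}, with $|\log\psi|_{C^2}\le K$.

{\bf (a)} If $\partial M\ne\emptyset$ and there is a subsolution equal to $u$ on $\partial M$, then
\[
|u|_{C^1(\bM)}\le C,\qquad \max_{\bM}|\nabla^2u|\le C\big(1+\max_{\partial M}|\nabla^2u|\big).
\]

{\bf (b)} If $\partial M=\emptyset$, $l=0$, $\chi\in\Gamma_k$ and $\sup u=0$, then $|u|_{C^2(M)}\le C$.
\end{theorem}

The heart of the paper is the boundary estimate, which holds without \eqref{H}.

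\begin{theorem}\label{thm-bdry}
Let $\omega_1,\dots,\omega_n$ be arbitrary Hermitian metrics. Let $u\in C^\infty(\bM)$ be an admissible solution of \eqref{eq}, with $|\log\psi|_{C^2}+|\nabla u|_{C^0}\le K$. If there is a subsolution equal to $u$ on $\partial M$, then
\[
\max_{\partial M}|\nabla^2u|\le C.
\]
\end{theorem}

Together these estimates give a necessary and sufficient condition for solvability.

\begin{theorem}\label{thm-dir}
Assume \eqref{H} and $\partial M\neq\emptyset$, and let $\varphi\in C^\infty(\partial M)$. Equation \eqref{eq} has an admissible solution $u\in C^\infty(\bM)$ with $u=\varphi$ on $\partial M$ if and only if there is a subsolution \eqref{sub}. The solution is unique.
\end{theorem}

Let $B_1,\dots,B_n$ be positive definite real symmetric matrices, and let $D_j(A)$ be the mixed discriminant of $j$ copies of $A$ and $B_1,\dots,B_{n-j}$. Define admissible functions and subsolutions with $D_j$ in place of $P_j$.

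\begin{corollary}\label{cor-real}
Let $\Omega\subset\mathbb R^n$ be any smooth bounded domain, and let $\psi>0$ and $\varphi$ be smooth. The problem
\[
D_k(\nabla^2u)=\psi D_l(\nabla^2u)\ \mbox{ in }\Omega,\qquad u=\varphi\ \mbox{ on }\partial\Omega
\]
has an admissible solution in $C^\infty(\bar\Omega)$ if and only if it has a subsolution.
\end{corollary}

On closed manifolds we obtain the following.

\begin{theorem}\label{thm-closed}
Let $M$ be closed, assume \eqref{H}, and let $\chi\in\Gamma_k$. For every smooth volume form $dV$ there are a unique $b\in\mathbb R$ and a smooth admissible $u$, unique up to a constant, with
\[
(\chi+dd^cu)^k\wedge\omega_1\wedge\dots\wedge\omega_{n-k}=e^b\,dV.
\]
If $\chi$ and the $\omega_j$ are closed, then $e^b\int dV=\int\chi^k\wedge\omega_1\wedge\dots\wedge\omega_{n-k}$.
\end{theorem}

\begin{remark}
We do not prove the global estimate without \eqref{H}. In particular, Xiao's equation on a general compact K\"ahler manifold is not settled here.
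\end{remark}

Our barriers are of the kind used in \cite{G98,G14}, where $u-\ul u$ takes over the role of a defining function. For the double normal derivative we adapt a minimum point argument of Trudinger \cite{Tr}. In those works invariance enters twice. First, the linearized coefficients commute with the Hessian, and this controls the errors caused by a curved boundary. Second, the cone of tangential Hessians is the same at all boundary points. Both facts fail for \eqref{eq}. We replace the first by Theorem \ref{thm-alg} and the second by Lemma \ref{lem-support}. The reason behind both is that the singular points of $\partial\Gamma_k$ are semipositive forms of low rank, however the metrics are chosen.

Section \ref{sec-cone} contains the algebra. Theorems \ref{thm-global} and \ref{thm-bdry} are proved in Sections \ref{sec-global} and \ref{sec-bdry}, and the existence results in Section \ref{sec-exist}.

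\section{The admissible cone}\label{sec-cone}

In this section we work in one vector space of dimension $n\ge1$, and allow $k=1$. The form $\omega$ in \eqref{P} is any positive form with $\Lambda^{-1}\omega\le\omega_j\le\Lambda\omega$. Positive constants $c,C$ depend only on $n$ and $\Lambda$. For a subspace $E$, we write $P_j^E$ and $\Gamma_j^E$ for the objects formed from the restrictions of $\omega,\omega_1,\dots,\omega_{\dim E}$.

Denote by $\partial_B$ the derivative in the direction $B$. Then
\begin{equation}\label{der}
P_n=\det,\qquad P_{j-1}=\partial_{\omega_{n-j+1}}P_j .
\end{equation}
By G\aa rding's theory \cite{Ga}, $t\mapsto P_j(A+tB)$ has $j$ real roots whenever $B>0$. The set of $A$ for which all roots are negative is an open convex cone. It does not depend on $B$, contains the positive forms, and lies in the corresponding cone of $P_{j-1}$. The function $P_j^{1/j}$ is concave on it and vanishes on its boundary. By \eqref{der} and induction, this cone is $\Gamma_j$.

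Concavity gives $P_j(A+t\omega)\ge ct^j$ for $A\in\Gamma_k$, $j\le k$ and $t>0$. Hence a limit of elements of $\Gamma_k$ lies in $\bar\Gamma_k$, even if the metrics vary and converge along the sequence.

Let $-\tau_1,\dots,-\tau_j$ be the roots for $B=\omega_{n-j+1}$. On $\Gamma_j$ we have
\begin{equation}\label{quot}
P_j/P_{j-1}=\Big(\sum\tau_i^{-1}\Big)^{-1}\le\min\tau_i\le C|A|.
\end{equation}
A concave symmetric function of the $\tau_i$ is concave in $A$ \cite{BGLS}. Taking a geometric mean, we see that $F=(P_k/P_l)^{1/(k-l)}$ is concave and homogeneous of degree one on $\Gamma_k$. So
\[
G=\log(P_k/P_l)
\]
is concave too. By \eqref{quot}, if $|A|$ is bounded and $G(A)$ is bounded below, then $A$ stays a definite distance from $\partial\Gamma_k$.

If $A\in\Gamma_k$ and $0\ne V\ge0$, then $\partial_VG(A)>0$. Indeed, $F(A+tV)$ is positive and concave for $t\ge0$, hence nondecreasing. If its derivative vanished at $0$, it would be constant for $t\ge0$, and by analyticity for as long as $A+tV\in\Gamma_k$. But this line leaves $\Gamma_k$ because $P_1(V)>0$, and $F$ tends to zero there.

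Let $H=\ker\theta$ be a complex hyperplane, $|\theta|=1$, and $V=\sqrt{-1}\,\theta\wedge\bar\theta$. Since $V\wedge V=0$,
\begin{equation}\label{rank1}
P_j(A+tV)=P_j(A)+tP^H_{j-1}(A|_H),
\end{equation}
where $P^H_{-1}=0$. We have just seen that $\partial_VP_j>0$ on $\Gamma_j$ for $j\ge1$. By iteration,
\begin{equation}\label{restr}
A\in\Gamma_k,\quad \operatorname{codim}E=r<k\quad\Longrightarrow\quad A|_E\in\Gamma^E_{k-r}.
\end{equation}

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A$ with respect to $\omega$. Choose a unitary basis of eigenvectors $e_i$, with dual basis $\theta_i$, and put $\lambda_I=\prod_{i\in I}\lambda_i$. Expanding \eqref{P} gives
\begin{equation}\label{expand}
P_j(A)=\sum_{|I|=j}c_I\lambda_I,\qquad c\le c_I\le C.
\end{equation}

\begin{lemma}\label{lem-eig}
If $A\in\bar\Gamma_k$, then $\lambda_k\ge0$ and $|\lambda_i|\le C\lambda_k$ for $i\ge k$. If $A\in\Gamma_k$, then $\lambda_k>0$ and $|\lambda_I|\le C\lambda_1\cdots\lambda_j$ whenever $|I|=j\le k$.
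\end{lemma}

\begin{proof}
Let $A\in\Gamma_k$ and apply \eqref{restr} to the span of $e_k,\dots,e_n$. We get $\sum_{i\ge k}a_i\lambda_i>0$ with $c\le a_i\le C$. Thus $\lambda_k>0$ and $\lambda_n\ge-C\lambda_k$. The remaining claims follow at once.
\end{proof}

The next lemma is related to Renegar's description of the boundaries of derivative cones \cite{Re}.

\begin{lemma}\label{lem-smooth}
Let $A\in\bar\Gamma_k$ and $\lambda_k>0$. Then $\partial_VP_k(A)>0$ for every nonzero $V\ge0$.
\end{lemma}

\begin{proof}
We use downward induction on $k$. If $P_k(A)>0$, then $A\in\Gamma_k$ and the claim is known. This covers $k=n$.

Now let $k<n$ and $P_k(A)=0$. Put $B=\omega_{n-k}$ and $q(t)=P_{k+1}(A+tB)$. By \eqref{der}, $q'(0)=0$ and $q'(t)>0$ for $t>0$.

We claim that $q(0)\ne0$. Otherwise $q(t)>0$ for $t>0$, so $A\in\bar\Gamma_{k+1}$. As $\partial_BP_{k+1}(A)=0$, the induction hypothesis gives $\lambda_{k+1}\le0$. Then $\lambda_{k+1}=\dots=\lambda_n=0$ by Lemma \ref{lem-eig}, and \eqref{expand} gives $P_k(A)>0$, a contradiction.

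It suffices to treat $V$ of rank one. The polynomial $p(t)=\partial_VP_{k+1}(A+tB)$ has degree $k$, while $q$ has degree $k+1$. So $R=p/q$ is nonconstant, and it is holomorphic near $0$. For every real $s$, the polynomial
\[
q(t)+sp(t)=P_{k+1}(A+sV+tB)
\]
has only real roots. If $R'(0)=0$, then $R$ takes a nonzero real value at some nonreal $t$ near $0$. This $t$ is a root for $s=-1/R(t)$, which is impossible. Hence $p'(0)/q(0)=R'(0)\ne0$. Finally, $p'(0)=\partial_VP_k(A)$, which is nonnegative on $\bar\Gamma_k$.
\end{proof}

We need a uniform version. For $\sigma_k$, inequalities of this kind are due to Lin and Trudinger \cite{LT}.

\begin{lemma}\label{lem-unif}
Let $A\in\Gamma_k$, let $\theta$ be a unit covector in the span of $\theta_k,\dots,\theta_n$, and let $V=\sqrt{-1}\,\theta\wedge\bar\theta$. Then
\[
\partial_VP_k(A)\ge c\,\lambda_1\cdots\lambda_{k-1}.
\]
\end{lemma}

\begin{proof}
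Suppose that $\partial_VP_k(A)/(\lambda_1\cdots\lambda_{k-1})\to0$ along a sequence of data $(A,\theta,\omega_1,\dots,\omega_n)$. After scaling and a linear change of variables, $\lambda_k=1$ and the basis $e_i$ is fixed. By Lemma \ref{lem-eig} we can pass to a subsequence along which $\lambda_1,\dots,\lambda_r\to\infty$, where $0\le r<k$, and the other eigenvalues, $\theta$ and the $\omega_j$ converge.

Let $E$ be the span of $e_{r+1},\dots,e_n$. By \eqref{restr}, $A|_E$ converges to some $A_\infty\in\bar\Gamma^E_{k-r}$. The $(k-r)$-th eigenvalue of $A_\infty$ is $1$. By \eqref{rank1}, $\partial_VP_k(A)$ is affine in each of $\lambda_1,\dots,\lambda_r$. As a polynomial in these variables it has bounded coefficients, and the coefficient of $\lambda_1\cdots\lambda_r$ is $\partial_{V|_E}P^E_{k-r}(A|_E)$. Therefore
\[
\frac{\partial_VP_k(A)}{\lambda_1\cdots\lambda_r}\longrightarrow\partial_{V_\infty|_E}P^E_{k-r}(A_\infty).
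\]
The limit is positive by Lemma \ref{lem-smooth}, since $V_\infty|_E\neq0$. As $\lambda_{r+1}\cdots\lambda_{k-1}$ is bounded, this is a contradiction.
\end{proof}

For $A\in\Gamma_k$ and a $(1,0)$-covector $\xi$ we write
\[
G^{i\bar j}=\frac{\partial G}{\partial A_{i\bar j}},\quad \cG=G^{i\bar j}\omega_{i\bar j},\quad |\xi|_G^2=G^{i\bar j}\xi_i\bar\xi_j,\quad \Theta=\frac{\lambda_1\cdots\lambda_k}{P_k(A)}.
\]
Note that $\Theta\ge c$, by \eqref{expand} and Lemma \ref{lem-eig}. For a vector $v$, let $A\bar v$ be the covector with components $A_{i\bar j}\bar v^j$.

\begin{theorem}\label{thm-alg}
Let $A\in\Gamma_k$ and $n\ge2$.

{\bf (a)} In a unitary frame, $|G^{i\bar j}A_{p\bar j}|\le C\Theta$ for all $i,p$. For $j\in\{k,l\}$ and any $(n-j,n-j)$-form $\Xi$, we have $|A^j\wedge\Xi|\le C\Theta|\Xi|P_j(A)$.

{\bf (b)} Every complex hyperplane $H$ contains a unit vector $v$ such that
\[
\Theta\le C+C\sqrt{\cG}\,|A\bar v|_G.
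\]
\end{theorem}

\begin{proof}
We have $A\in\Gamma_{l+1}$ and $\omega_{n-l}\ge\Lambda^{-1}\sqrt{-1}\,\theta_n\wedge\bar\theta_n$. So \eqref{der} and Lemma \ref{lem-unif} give
\begin{equation}\label{Pl}
P_l(A)\ge c\,\lambda_1\cdots\lambda_l.
\end{equation}
In the eigenframe, $\partial P_j/\partial A_{i\bar p}$ is a combination, with bounded coefficients, of the $\lambda_I$ with $|I|=j-1$ and $i,p\notin I$. Thus both $\lambda_p\,\partial P_j/\partial A_{i\bar p}$ and $A^j\wedge\Xi$ are combinations of products of $j$ eigenvalues with distinct indices. Lemma \ref{lem-eig} and \eqref{Pl} now give (a). For $l\ge1$ they also give $|d\log P_l|\le C/\lambda_l\le C/\lambda_k$.

To prove (b), suppose first that $\lambda_n\ge-\epsilon\lambda_k$. Every negative term in \eqref{expand} for $j=k$ is then at least $-C\epsilon\lambda_1\cdots\lambda_k$. Hence $P_k\ge(c-C\epsilon)\lambda_1\cdots\lambda_k$, and $\Theta\le C$ for a fixed small $\epsilon\in(0,1)$.

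We may therefore assume that $\lambda_n<-\epsilon\lambda_k$, so that $k<n$, and that $\Theta$ is large. For $\xi$ in the span of $\theta_k,\dots,\theta_n$, Lemma \ref{lem-unif} and the bound for $d\log P_l$ yield
\[
|\xi|_G^2\ge\frac{c\Theta-C}{\lambda_k}|\xi|^2\ge\frac{c\Theta}{2\lambda_k}|\xi|^2.
\]
In particular, $\cG\ge c\Theta/\lambda_k$. The span of $e_k$ and $e_n$ meets $H$ in a unit vector $v$. The covector $A\bar v$ lies in the span of $\theta_k$ and $\theta_n$, and $|A\bar v|\ge\epsilon\lambda_k$. Hence $|A\bar v|_G^2\ge c\Theta\lambda_k$. Multiplying the two bounds gives $\cG|A\bar v|_G^2\ge c\Theta^2$.
\end{proof}

\section{Global estimates}\label{sec-global}

From now on $A=\chi+dd^cu$, and \eqref{eq} is written as $G(x,A)=\log\psi$. Let $L=G^{i\bar j}(x,A)\partial_i\partial_{\bar j}$.

Suppose that $\partial M\ne\emptyset$ and that $\ul u$ is a subsolution. We first make it strict. Let $\phi$ solve
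\[
G^{i\bar j}(x,\chi+dd^c\ul u)\phi_{i\bar j}=1\ \mbox{ in }M,\qquad\phi=0\ \mbox{ on }\partial M.
\]
Replace $\ul u$ by $\ul u+\epsilon\phi$ with $\epsilon>0$ small, and put $\ul A=\chi+dd^c\ul u$ for the new function. There is $\kappa>0$, depending only on the original subsolution and the fixed data, such that $\ul A-\kappa\omega\in\Gamma_k$ and $G(x,\ul A-\kappa\omega)\ge\log\psi+\kappa$. By concavity, $w=u-\ul u$ satisfies
\begin{equation}\label{Lw}
Lw\le-\kappa(1+\cG).
\end{equation}
This is the subsolution inequality of \cite{G14}. It uses neither invariance of $G$ nor \eqref{H}.

Let $h$ solve the linear problem $P_1(\chi+dd^ch)=0$, with $h=u$ on $\partial M$. The maximum principle gives $\ul u\le u\le h$. So $w\ge0$, and
\begin{equation}\label{C0}
\max_{\bM}|u|+\max_{\partial M}|\nabla u|\le C.
\end{equation}

Now assume \eqref{H}. Let $X=\sum a_\alpha X_\alpha$ with $a\in\mathbb R^N$, $|a|\le1$, and let $\gamma_t$ be its local flow. Then
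\[
G\big(x,\gamma_t^*\chi+dd^c(u\circ\gamma_t)\big)=\log\psi\circ\gamma_t.
\]
Differentiating once and twice in $t$ and using concavity, we obtain
\begin{equation}\label{LX}
|L(Xu)|\le C(1+\cG),\qquad L(XXu)\ge-C(1+\cG).
\end{equation}
The $X_\alpha$ span the tangent spaces, so an upper bound for all the $XXu$ bounds the real Hessian from above, up to gradient terms. The uniformly elliptic inequality $P_1(A)>0$ then bounds it from below. Thus
\begin{equation}\label{hess}
|\nabla^2u|\le C\big(1+|\nabla u|+\max_X XXu\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-global}]
(a) For large $B$, by \eqref{Lw} and \eqref{LX}, the functions $\pm Xu-Bw$ and $XXu-Bw$ attain their maxima on $\partial M$. The claim follows from \eqref{C0} and \eqref{hess}.

(b) Choose $\epsilon>0$ with $\chi-\epsilon\omega\in\Gamma_k$. Since $G^{i\bar j}A_{i\bar j}=k$, and $G$ increases in the directions of $\Gamma_k$, we have $L(-u)\ge\epsilon\cG-k$. Put $S=1+\sup|\nabla u|$. At a maximum point of
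\[
XXu+\frac1S\sum_\alpha(X_\alpha u)^2-Bu,
\]
\eqref{LX} gives
\[
0\ge\frac2S\sum_\alpha|\partial X_\alpha u|_G^2-C(1+\cG)+B(\epsilon\cG-k).
\]
Fix $B$ large. At this point $\cG\le C$ and $\sum|\partial X_\alpha u|_G^2\le CS$.

Here $P_k$ lies between positive constants. By Lemma \ref{lem-unif}, the bound on $\cG$ gives $\lambda_1\cdots\lambda_{k-1}\le C$. Since $\Theta\ge c$, we get $\lambda_k\ge c$, and then $\lambda_1\le C$. So $A$ lies in a fixed compact subset of $\Gamma_k$, and $|\cdot|_G$ is comparable to $|\cdot|$. It follows that $XXu\le C\sqrt S$ at the maximum point.

As $\operatorname{osc}u\le CS$, we get $XXu\le CS$ everywhere, and $|\nabla^2u|\le CS$ by \eqref{hess}. The inequality $P_1(A)>0$ and $\sup u=0$ give $\|u\|_{L^1}\le C$, by Green's representation for a fixed linear operator. The interpolation inequality
\[
\sup|\nabla u|\le\delta\sup|\nabla^2u|+C_\delta\|u\|_{L^1}
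\]
completes the proof.
\end{proof}

\section{Estimates on the boundary}\label{sec-bdry}

In this section we prove Theorem \ref{thm-bdry}. The metrics are arbitrary, and $\ul u$ and $w$ are as in \eqref{Lw}.

About each $y\in\partial M$ choose holomorphic coordinates $z_j=x_j+\sqrt{-1}y_j$ centered at $y$, with bounds uniform in $y$. We arrange that $\omega_{i\bar j}(y)=\delta_{ij}$ and that $\partial/\partial x_n$ points along the inner normal at $y$. Let $t_1,\dots,t_{2n-1}$ be the real coordinates other than $x_n$, let $t_{2n}=x_n$, and write $D_\alpha=\partial/\partial t_\alpha$. Locally $M=\{x_n>\rho(t_1,\dots,t_{2n-1})\}$, where $\rho$ and $d\rho$ vanish at $0$. Put $M_\delta=M\cap\{|z|<\delta\}$.

\begin{lemma}\label{lem-barrier}
Let $\Phi=Yw+b$ on $\bM_\delta$, where $Y$ is a smooth real vector field and $b$ a smooth function. Suppose that $\Phi(y)=0$ and $\Phi\ge0$ on $\partial M\cap\bM_\delta$. Then $D_{2n}\Phi(y)\ge-C$, where $C$ depends in addition on $\delta$ and on the $C^2$ norms of $Y$ and $b$.
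\end{lemma}

\begin{proof}
Put
\[
\cQ=\sum_{\alpha<2n}|\partial D_\alpha w|_G^2,\qquad \cE=1+\cG+\sqrt{\cG\cQ}.
\]
At each point of $M_\delta$ apply Theorem \ref{thm-alg}(b) to the hyperplane $dz_n=0$. For $p<n$ we have $A_{i\bar p}=\ul A_{i\bar p}+\partial_i\partial_{\bar p}w$, and $\partial_{\bar p}$ is a combination of the $D_\alpha$ with $\alpha<2n$. Hence $|A\bar v|_G\le C(\sqrt\cG+\sqrt\cQ)$, and
\begin{equation}\label{Theta}
\Theta\le C\cE.
\end{equation}

We now differentiate the equation. The derivative of $G(x,A)$ in $x$, with the entries $A_{i\bar j}$ held fixed, is a sum of terms $A^j\wedge\Xi/(P_j\,\omega^n)$ with $j\in\{k,l\}$ and $\Xi$ bounded. By Theorem \ref{thm-alg}(a) it is at most $C\Theta$ in absolute value. So
\begin{equation}\label{LD}
|LD_\alpha w|\le C\cE,\qquad1\le\alpha\le2n.
\end{equation}
Next, for every covector $\xi$,
\begin{equation}\label{cross}
|G^{i\bar j}\xi_i\,\partial_{\bar j}D_\alpha w|\le C|\xi|\cE,\qquad 1\le\alpha\le2n.
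\end{equation}
For $\alpha<2n$ this is the Cauchy--Schwarz inequality. For $\alpha=2n$ write $D_{2n}=2\partial_n+\sqrt{-1}\,\partial/\partial y_n$. The second part has just been treated. The first contributes $2G^{i\bar j}\xi_i(A_{n\bar j}-\ul A_{n\bar j})$, which is controlled by Theorem \ref{thm-alg}(a) and \eqref{Theta}.

By \eqref{LD}, \eqref{cross} and the gradient bound,
\[
|L\Phi|\le C\cE,\qquad L\sum_{\alpha<2n}(D_\alpha w)^2\ge2\cQ-C\cE.
\]
Consider
\[
\Psi=B_1w+B_2|z|^2-\sum_{\alpha<2n}(D_\alpha w)^2.
\]
On $\partial M$ we have $w=0$, so $|D_\alpha w|\le C|z|$ for $\alpha<2n$. As $w\ge0$, we can fix $B_2$ so large that $\Psi+\Phi\ge0$ on $\partial M_\delta$ for every $B_1\ge0$. By \eqref{Lw},
\[
L(\Psi+\Phi)\le-B_1\kappa(1+\cG)+CB_2\cG-2\cQ+C\cE.
\]
Since $C\cE\le2\cQ+C'(1+\cG)$, the right side is negative for large $B_1$. Thus $\Psi+\Phi\ge0$ in $M_\delta$, with equality at $y$. It follows that $D_{2n}\Phi(y)\ge-B_1D_{2n}w(y)\ge-C$.
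\end{proof}

Differentiating $w=0$ twice along $\partial M$ bounds $D_\alpha D_\beta w(y)$ for $\alpha,\beta<2n$. Lemma \ref{lem-barrier} applies to $\Phi=\pm(D_\alpha w+D_\alpha\rho\,D_{2n}w)$, which vanishes on $\partial M$. Hence
\begin{equation}\label{mixed}
|D_\alpha D_\beta w(y)|\le C\qquad\mbox{for }\alpha<2n,\ \beta\le2n.
\end{equation}
So every entry of $A(y)$ is bounded, except possibly
\[
A_{n\bar n}=\tfrac14D_{2n}D_{2n}w+O(1).
\]
This entry is bounded below because $P_1(A)>0$. It remains to bound it from above.

Let $H_x$ be the complex tangent space of $\partial M$ at $x$. For $\sigma>0$ define
\[
\cC_x(\sigma)=\big\{B\in\Gamma^{H_x}_{k-1}:\ P^{H_x}_{k-1}(B)>\sigma P^{H_x}_{l-1}(B)\big\}.
\]
For $l=0$ this is just $\Gamma^{H_x}_{k-1}$. For any form $A'$ at $x$,
\begin{equation}\label{inC}
A'\in\Gamma_k,\quad G(x,A')\ge\log\sigma\quad\Longrightarrow\quad A'|_{H_x}\in\cC_x(\sigma).
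\end{equation}
For $l=0$ this is \eqref{restr}. For $l\ge1$, take $V$ as in \eqref{rank1}. The function $G(x,A'+tV)$ is strictly increasing, and it tends to $\log(P^{H_x}_{k-1}/P^{H_x}_{l-1})(A'|_{H_x})$ as $t\to\infty$.

The sets $\cC_x(\sigma)$ change with $x$, and their boundaries can be singular. Nevertheless, each boundary point has a supporting hyperplane which extends smoothly in $x$. Put $\beta(\sigma)=\sigma^{1/(k-l)}$ if $l\ge1$, and $\beta=0$ if $l=0$.

\begin{lemma}\label{lem-support}
Suppose that $B_m\in\cC_{p_m}(\sigma_m)$, that $(p_m,\sigma_m,B_m)\to(p,\sigma_0,B_0)$ with $\sigma_0>0$, and that $B_0\notin\cC_p(\sigma_0)$. Then there are linear functionals $\ell_x$ on the real $(1,1)$-forms on $H_x$, smooth in $x\in\partial M$ near $p$, such that
\[
\ell_p(B_0)=\beta(\sigma_0),\qquad \ell_x>\beta(\sigma)\ \mbox{ on }\cC_x(\sigma)\ \mbox{ for all }\sigma>0.
\]
\end{lemma}

\begin{proof}
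We omit the superscript $H_x$ and put $j=k-1$.

Let $l\ge1$ and $\tilde F_x=(P_j/P_{l-1})^{1/(k-l)}$. By \eqref{quot}, $B_0\in\Gamma_j$, and so $\tilde F_p(B_0)=\beta(\sigma_0)$. Extend $B_0$ to a smooth section $B(x)$, and let $\ell_x$ be the differential of $\tilde F_x$ at $B(x)$. By concavity and homogeneity, $\ell_x\ge\tilde F_x$ on $\Gamma_j$, with equality at $B(x)$.

Let $l=0$. Then $B_0\in\partial\Gamma_j$, and there are two cases.

If the $j$-th eigenvalue of $B_0$ is positive, Lemma \ref{lem-smooth} shows that $0$ is a simple root of $P_j(B_0+t\omega)$. It is also the largest root. A simple root varies smoothly, so $B_0$ extends to a smooth section $B(x)\in\partial\Gamma_j$. Let $\ell_x$ be the differential of $P_j$ at $B(x)$. For $B\in\Gamma_j$ and $t>0$ we have $P_j(B(x)+tB)>0=P_j(B(x))$. So $\ell_x\ge0$ on $\Gamma_j$. Near $p$ the functional is nonzero, hence positive on this open cone. Also $\ell_p(B_0)=jP_j(B_0)=0$.

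If the $j$-th eigenvalue is not positive, Lemma \ref{lem-eig} shows that $B_0$ vanishes on a subspace $E_p\subset H_p$ of codimension $j-1$. Extend it to a smooth subbundle $E_x\subset H_x$, and put $\ell_x(B)=P_1^{E_x}(B|_{E_x})$. This functional is positive on $\Gamma_j$ by \eqref{restr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bdry}]
Suppose the theorem fails. Then there are solutions $u_m$ with right sides $\psi_m$, satisfying the hypotheses with the same $K$ and the same subsolution, and points $p_m\in\partial M$ with $|A_m(p_m)|\to\infty$.

Let $d$ be the distance to $\partial M$ and $\nu=\nabla d$. Put $w_m=u_m-\ul u$ and $\eta_m=\nu w_m$. On $\partial M$ we have $0\le\eta_m\le C$ and
\[
B_m(x):=A_m|_{H_x}=\ul B(x)+\eta_m(x)\,T(x),
\]
where $\ul B=\ul A|_{H_x}$ and $T=dd^cd|_{H_x}$. By \eqref{inC}, $B_m(x)\in\cC_x(\psi_m(x))$. After passing to a subsequence, $p_m\to p$, $\eta_m(p_m)\to\eta_0$, and $\psi_m\to\psi_0$ uniformly. Put $\sigma_0=\psi_0(p)$ and $B_0=\ul B(p)+\eta_0T(p)$.

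By \eqref{rank1} and \eqref{mixed}, the equation at $p_m$ reads
\[
(A_m)_{n\bar n}\,\big(P^H_{k-1}(B_m)-\psi_mP^H_{l-1}(B_m)\big)=O(1).
\]
Since $(A_m)_{n\bar n}\to\infty$, it follows that
\begin{equation}\label{notin}
B_0\notin\cC_p(\sigma_0).
\end{equation}

Take $\ell_x$ from Lemma \ref{lem-support}. On $\partial M$ near $p$ define
\[
\Phi_m=\ell_x(B_m)-\beta(\psi_m)=a\,\eta_m+b_m,
\]
where $a=\ell_x(T)$ and $b_m=\ell_x(\ul B)-\beta(\psi_m)$. Then $\Phi_m>0$ and $\Phi_m(p_m)\to0$. The $b_m$ converge uniformly to a function $b_0$, and $b_0(p)>0$ by \eqref{inC} applied to $\ul A$. Since $a(p)\eta_0+b_0(p)=0$ and $\eta_0\ge0$, we get $a(p)<0$.

Extend $a$ and $b_m$ to a small closed ball $U$ about $p$ in $\bM$, with uniform $C^2$ bounds and with $a\le-c<0$. Let $r$ be the distance to $p$, and let $q_m$ minimize $\Phi_m+r^2$ on $U\cap\partial M$. The minimum value is positive and tends to zero. Hence $q_m\to p$ and $\Phi_m(q_m)\to0$. This forces $\eta_m(q_m)\to\eta_0$, and so $B_m(q_m)\to B_0$.

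Apply Lemma \ref{lem-barrier} at $q_m$, with a fixed small $\delta$, to the function $a\,\nu w_m+b_m+r^2$ minus its value at $q_m$. As $a\le-c$, we obtain $D_{2n}D_{2n}w_m(q_m)\le C$. So $A_m(q_m)$ is bounded.

By \eqref{quot}, a subsequence of $A_m(q_m)$ converges to some $A_0\in\Gamma_k$ at $p$, with $G(p,A_0)=\log\sigma_0$. Its restriction to $H_p$ is $B_0$. Thus $B_0\in\cC_p(\sigma_0)$ by \eqref{inC}, which contradicts \eqref{notin}.
\end{proof}

\section{Existence and concluding remarks}\label{sec-exist}

\subsection{The Dirichlet problem}
A solution is a subsolution, which proves necessity in Theorem \ref{thm-dir}. If $u$ and $u'$ are two solutions, concavity gives $L(u'-u)\ge0$, so $u'\le u$. By symmetry they are equal.

For sufficiency, let $\ul u$ satisfy \eqref{sub}, and put $\ul\psi=\exp G(x,\chi+dd^c\ul u)\ge\psi$. Consider the problem with right side $\psi_t=\psi^t\ul\psi^{1-t}$, $0\le t\le1$, and boundary value $\varphi$. The function $\ul u$ solves it at $t=0$ and is a subsolution for all $t$. The set of $t$ for which it has a smooth admissible solution is open, since the Dirichlet problem for $L$ is uniquely solvable.

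Theorems \ref{thm-global}(a) and \ref{thm-bdry} bound these solutions in $C^2(\bM)$, uniformly in $t$. By \eqref{quot}, the forms $A$ then stay in a compact subset of $\Gamma_k$. There the equation is concave and uniformly elliptic in the real Hessian. The Evans--Krylov estimates up to the boundary \cite{CKNS}, \cite[Chapter 17]{GT} and the Schauder estimates bound all higher derivatives. So the set of such $t$ is also closed. This proves Theorem \ref{thm-dir}.

For Corollary \ref{cor-real}, take
\[
M=\Omega\times(\mathbb R^n/\mathbb Z^n)\subset\mathbb C^n/\sqrt{-1}\,\mathbb Z^n,
\]
with $\chi=0$ and with the constant metrics given by the $B_j$. Translations verify \eqref{H}. For functions of $\operatorname{Re}z$ the two equations agree, up to a constant factor in $\psi$. By uniqueness, the solution on $M$ does not depend on $\operatorname{Im}z$.

\subsection{Closed manifolds}
The equation of Theorem \ref{thm-closed} has the form $G(x,\chi+dd^cu)=\log\psi+b$, with $l=0$. Replace $\log\psi$ by $t\log\psi+(1-t)G(x,\chi)$, so that $(u,b)=(0,0)$ is a solution at $t=0$.

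The linearization $(v,b')\mapsto Lv-b'$, on functions $v$ of mean zero, has index zero. It is injective by the strong maximum principle, which gives openness. Evaluating the equation at a maximum and a minimum of $u$ bounds $b$. Theorem \ref{thm-global}(b) and the interior Evans--Krylov and Schauder estimates then give closedness.

Given two solutions, evaluation at the extrema of their difference shows that the constants $b$ agree. The strong maximum principle then shows that the difference is constant. The last assertion of the theorem follows from Stokes' formula.

\subsection{An example}
Equation \eqref{eq} cannot in general be reduced to a single metric. On $\mathbb C^4$ let $k=2$, $\omega_1=I$ and $\omega_2=\operatorname{diag}(1,1,2,2)$. For diagonal $A$ we have $P_2(A)=\sum_{i<j}c_{ij}A_{i\bar i}A_{j\bar j}$, where $c_{12}=4$, $c_{34}=2$, and the other four coefficients equal $3$.

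Suppose that $P_2$ were a multiple of $\sigma_2$ for some metric $g$. After scaling, $g^2=\omega_1\wedge\omega_2$. This determines $g$, so $g$ is invariant under the diagonal unitary group and is diagonal. That would force $c_{12}c_{34}=c_{13}c_{24}$, which is false.

\begin{thebibliography}{99}

\bibitem{BGLS} H. H. Bauschke, O. G\"uler, A. S. Lewis and H. S. Sendov, {\em Hyperbolic polynomials and convex analysis}, Canad. J. Math. 53 (2001), 470--488.

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, {\em The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. 38 (1985), 209--252.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, {\em The Dirichlet problem for nonlinear second-order elliptic equations III}, Acta Math. 155 (1985), 261--301.

\bibitem{CP} T. C. Collins and S. Picard, {\em The Dirichlet problem for the $k$-Hessian equation on a complex manifold}, Amer. J. Math. 144 (2022), 1641--1680.

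\bibitem{De} R. Delloque, {\em On polynomial complex Hessian equations I: non-linear non-spectral elliptic Hessian equations on Riemannian manifolds}, arXiv:2610.06529.

\bibitem{DK} S. Dinew and S. Ko\l odziej, {\em Liouville and Calabi--Yau type theorems for complex Hessian equations}, Amer. J. Math. 139 (2017), 403--415.

\bibitem{FM} H. Fang and B. Ma, {\em On a fully nonlinear elliptic equation with differential forms}, Adv. Math. 454 (2024).

\bibitem{Ga} L. G\aa rding, {\em An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959), 957--965.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{G98} B. Guan, {\em The Dirichlet problem for complex Monge--Amp\`ere equations and regularity of the pluri-complex Green function}, Comm. Anal. Geom. 6 (1998), 687--703.

\bibitem{G14} B. Guan, {\em Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds}, Duke Math. J. 163 (2014), 1491--1524.

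\bibitem{HL} F. R. Harvey and H. B. Lawson, {\em Hyperbolic polynomials and the Dirichlet problem}, arXiv:0912.5220.

\bibitem{HMW} Z. Hou, X.-N. Ma and D. Wu, {\em A second order estimate for complex Hessian equations on a compact K\"ahler manifold}, Math. Res. Lett. 17 (2010), 547--561.

\bibitem{Kr} N. V. Krylov, {\em On the general notion of fully nonlinear second-order elliptic equations}, Trans. Amer. Math. Soc. 347 (1995), 857--895.

\bibitem{LT} M. Lin and N. S. Trudinger, {\em On some inequalities for elementary symmetric functions}, Bull. Austral. Math. Soc. 50 (1994), 317--326.

\bibitem{Re} J. Renegar, {\em Hyperbolic programs, and their derivative relaxations}, Found. Comput. Math. 6 (2006), 59--79.

\bibitem{Sz} G. Sz\'ekelyhidi, {\em Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018), 337--378.

\bibitem{Tr} N. S. Trudinger, {\em On the Dirichlet problem for Hessian equations}, Acta Math. 175 (1995), 151--164.

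\bibitem{Xi} J. Xiao, {\em Hodge-index type inequalities, hyperbolic polynomials and complex Hessian equations}, arXiv:1810.04662.

\bibitem{Yu} R. Yuan, {\em The Dirichlet problem for fully nonlinear elliptic equations on complex manifolds}, arXiv:2612.46941.

\end{thebibliography}

\end{document}
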